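# The Complexity and Limits of Verification Modulo Reads-From Robustness

Claude

*Autonomous unpublished manuscript*

**Abstract.** A concurrent program is reads-from robust against a memory model if all its reads-from graphs under that model are sequentially consistent (SC). Conrado and Pavlogiannis recently showed that, for Release/Acquire (RA), Weak RA, RMW-free Strong RA and RC20, an algorithm can always either verify a program or refute its reads-from robustness. We determine what this task costs, and to which other models of their framework it extends.

First, for these four models, we solve the task for state reachability in polynomial space, which is optimal. Second, for TSO, PSO and full Strong RA, we prove that it has no primitive recursive solution for state reachability, and no solution at all for specifications in Monadic Second-Order logic (MSO). Finally, we prove unconditionally that SC, TSO, PSO and Strong RA are not MSO-definable, which was known only under a hypothesis on the Orthogonal Vectors problem.

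## 1 Introduction

Weak memory makes verification expensive. For finite-state programs, state reachability is PSPACE-complete under SC. It is non-primitive recursive under Total and Partial Store Order (TSO, PSO) [3] and under Strong and Weak Release/Acquire (SRA, WRA) [11], and it is undecidable under RA [1].

Robustness offers a way around these bounds, since a program without weak behaviors can be verified under SC. Execution-graph robustness is in PSPACE for TSO [4], for RA [12], and, by a recent metatheorem, for every prefix-closed model definable in Kleene Algebra with Tests [9]. However, it rejects programs whose only weakness lies in the modification order, which no thread observes directly.

Conrado and Pavlogiannis [8] therefore introduced the more permissive *reads-from (rf-) robustness*. Their main algorithmic result is what we call a *verify-or-refute procedure*: it either solves state or MSO reachability for a program, or reports that the program is not rf-robust. They obtain one for RA, WRA, RMW-free SRA and RC20, through Courcelle's theorem and MSO transductions, and leave precise complexity bounds to future work. Their method needs an MSO-definable model, and they give conditional evidence that TSO, PSO and SRA are not definable. *How hard is it to verify or refute? Can another method cover the remaining models? Are those models really undefinable?* We answer all three questions.

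### 1.1 Our Contributions

The following table classifies verify-or-refute procedures for every weak model of [8].

| Model | State reachability | MSO reachability |
|---|---|---|
| RA, WRA, $\mathsf{SRA}^{\setminus\mathtt{rmw}}$, RC20 | **PSPACE-complete** (Theorem 5) | possible [8] |
| TSO, PSO, SRA | possible [3, 11], **not primitive recursive** (Theorem 13) | **impossible** (Theorem 13) |
| Relaxed | impossible (from [9], see Proposition 14) | impossible (likewise) |

**1. Verify-or-refute in polynomial space.** We give an optimal procedure for all four models of [8]. It replaces treewidth by *freshness*, a relaxation of SC that has bounded width and can be expressed as an acyclicity condition. The bound extends to the theorem of [8] on observational rf-robustness.

**2. Unconditional non-definability.** We prove that SC, TSO, PSO and SRA are not MSO-definable, with no complexity assumption.

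**3. The limits of verify-or-refute.** We prove that the theorem of [8] is false for TSO, PSO and SRA, even for fixed domains and one fixed first-order specification. For state reachability, every procedure solves a hyper-Ackermann-hard problem. Thus the option to refute rf-robustness lowers RA from undecidable to PSPACE, but leaves the stronger model TSO non-primitive recursive.

## 2 Concurrent Programs and Memory Models

In this section we recall the setting of [8].

**General notation.** For a relation $R$, we use $R^?$, $R^+$, $R^*$ and $R^{-1}$ as usual, and write $\mathsf{irr}(R)$ and $\mathsf{acy}(R)$ for irreflexivity and acyclicity. Composition is written $R_1;R_2$, and $[X]$ is the identity on $X$. The finite domains $\mathsf{Tid}$, $\mathsf{Reg}$ and $\mathsf{Val}$ of threads, registers and values are listed in the input, unless we say that they are fixed.

**Executions.** An event is a read, a write or a read-modify-write (RMW), labeled by its thread, register and values. These types form the sets $\mathsf R$, $\mathsf W$ and $\mathsf{RMW}$. Events of $\mathsf S=\mathsf W\cup\mathsf{RMW}$ are *stores*, and events of $\mathsf R\cup\mathsf{RMW}$ are *loads*. A subscript $x$ restricts to register $x$, and a superscript $t$ to thread $t$.

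In an *rf-graph* $G=\langle E,\mathsf{sb},\mathsf{rf}\rangle$, the relation $\mathsf{sb}$ links consecutive events of each thread. The relation $\mathsf{rf}$ gives each load exactly one *source*, a store with matching register and value. Registers have no initial values. We let
$$\mathsf{po}=\mathsf{sb}^+,\qquad \mathsf{hb}=(\mathsf{po}\cup\mathsf{rf})^+,\qquad \mathsf{ext}(R)=\textstyle\bigcup_{t\ne u}[E^t];R;[E^u].$$
A *modification order* $\mathsf{mo}$ totally orders the stores of each register. For RMW-free graphs, we let $\mathsf{fr}=\mathsf{rf}^{-1};\mathsf{mo}$ and $\mathsf{ppo}=\mathsf{po}\setminus(\mathsf W\times\mathsf R)$. The relation $\mathsf{pppo}$ further omits pairs of writes to different registers.

**Memory models.** We have $G\models\mathsf{SC}$ if, in some linearization of $\mathsf{hb}$, every load reads from the latest preceding store on its register. For the other models, $G$ is consistent if some $\mathsf{mo}$ satisfies the following axioms.

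- **Relaxed:** $\mathsf{mo}$ witnesses SC on each register separately. Without RMWs, this reads $\mathsf{acy}(\mathsf{po}_x\cup\mathsf{rf}_x\cup\mathsf{mo}_x\cup\mathsf{fr}_x)$ for all $x$.
- **TSO** (RMW-free, as in [8]): the Relaxed axiom and $\mathsf{acy}(\mathsf{ppo}\cup\mathsf{ext}(\mathsf{rf}\cup\mathsf{mo}\cup\mathsf{fr}))$. **PSO** uses $\mathsf{pppo}$ in place of $\mathsf{ppo}$.
- **RA:** $\mathsf{irr}(\mathsf{hb})$, *write coherence* $\mathsf{irr}(\mathsf{mo};\mathsf{rf}^?;H^?)$, *read coherence* $\mathsf{irr}(\mathsf{mo};\mathsf{rf}^?;H;\mathsf{rf}^{-1})$ and *atomicity* $\mathsf{irr}(\mathsf{mo};\mathsf{mo};\mathsf{rf}^{-1})$, where $H=\mathsf{hb}$.
- **SRA:** the RA axioms and $\mathsf{acy}(\mathsf{hb}\cup\mathsf{mo})$. Its RMW-free fragment is $\mathsf{SRA}^{\setminus\mathtt{rmw}}$.
- **RC20** [14] adds fences $\mathsf F$ and access modes. It has the RA axioms with $H=(\mathsf{po}\cup\mathsf{sw})^+$, where $\mathsf{sw}=[E^{\sqsupseteq\mathsf{rel}}];([\mathsf F];\mathsf{po})^?;\mathsf{rf}^+;(\mathsf{po};[\mathsf F])^?;[E^{\sqsupseteq\mathsf{acq}}]$.
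- **WRA:** $\mathsf{irr}(\mathsf{hb})$, *weak atomicity* (no two RMWs share a source) and *weak read coherence* $\mathsf{irr}([\mathsf S_x];\mathsf{hb};[\mathsf S_x];\mathsf{hb};\mathsf{rf}^{-1})$ for all $x$.

**Lemma 1.** *Graphs consistent in any of these models except Relaxed satisfy the following.*

- **(P1)** *$\mathsf{hb}$ is irreflexive.*
- **(P2)** *If $w,w'$ are stores on one register, $(w,w')\in\mathsf{po}$ and $(w',r)\in\mathsf{rf}^?;\mathsf{po}$, then $r$ does not read from $w$.*

An *alternating link* consists of writes of one thread to one register, and reads of another thread whose values can only come from these writes. The $k$-th write and the $k$-th read both carry the bit $k\bmod 2$ in their value. By (P2) and the bits, successive reads of such a link have strictly increasing sources.

**Programs.** A program $\mathsf P$ has one finite labeled transition system per thread, possibly with $\epsilon$-transitions. In a *graph of* $\mathsf P$, each thread spells the labels of a path from its initial state. Threads may thus stop at any point. We write $\llbracket\mathsf P\rrbracket_{\mathsf{MM}}$ for the set of MM-consistent rf-graphs of $\mathsf P$. The program is *rf-robust* against MM if $\llbracket\mathsf P\rrbracket_{\mathsf{MM}}=\llbracket\mathsf P\rrbracket_{\mathsf{SC}}$.

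*State reachability* asks whether some graph in $\llbracket\mathsf P\rrbracket_{\mathsf{MM}}$ brings the threads to given states. A target for a single thread is a special case, by adding $\epsilon$-transitions to a sink in the others. *MSO reachability* asks whether some graph in $\llbracket\mathsf P\rrbracket_{\mathsf{MM}}$ satisfies a given MSO sentence over $\mathsf{sb}$, $\mathsf{rf}$ and the labels.

**Verify-or-refute procedures.** A *verify-or-refute procedure* for either problem halts on every input with one of the answers "reachable", "unreachable" or "not rf-robust", and its answer is true.

## 3 Verify-or-Refute in Polynomial Space

In this section we introduce freshness, axiomatize the four models without $\mathsf{mo}$, and combine the two into an algorithm.

### 3.1 Fresh Graphs

**Path expressions.** A *path expression* is built from $\mathsf{sb}$, $\mathsf{rf}$, their inverses and tests $[L]$ on sets of labels $L$, using union, composition and Kleene star. A conjunction of irreflexivity and acyclicity conditions on path expressions can be written as a single condition $\mathsf{irr}(\rho)$. Such a condition is preserved when events or edges are deleted.

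**Freshness.** Fix a linearization of $\mathsf{hb}$. An rf-edge $(w,r)$ is *stale* if some store on the same register, *by the thread of $w$*, lies strictly between $w$ and $r$. A graph is *fresh* if some linearization has no stale edge. It is *almost fresh* if it becomes fresh after deleting at most one rf-edge.

Every SC-consistent graph is fresh. Unlike SC, freshness never has to choose an order between stores of different threads. This gives the following characterization, where $\mathsf{nx}=\bigcup_x[\mathsf S_x];\mathsf{po};[\mathsf S_x]$.

**Lemma 2.** *A graph is fresh iff it satisfies $\mathsf{irr}(\mathsf{nx};\mathsf{po};\mathsf{rf}^{-1})$ and $\mathsf{acy}(\mathsf{po}\cup\mathsf{rf}\cup(\mathsf{ext}(\mathsf{rf}^{-1});\mathsf{nx}))$.*

### 3.2 The Path Axiomatization of Memory Models

A model is *path-definable* if its consistent rf-graphs are exactly those satisfying $\mathsf{irr}(\mathsf{hb})$, weak atomicity and $\mathsf{irr}(\rho)$, for a path expression $\rho$ computable from the domains in polynomial time.

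The MSO axioms of [8] use inequalities between events and negated reachability, which path expressions lack. We avoid both by treating writes of the same thread separately from writes of different threads.

**Lemma 3.** *RA, WRA, $\mathsf{SRA}^{\setminus\mathtt{rmw}}$ and RC20 are path-definable.*

### 3.3 An Algorithm for Reachability and rf-Robustness

An almost fresh graph can be generated one event at a time while remembering only polynomially many events. Path conditions can be checked along the way, following the approach of [9].

**Lemma 4.** *For a path-definable model MM, one can decide in polynomial space whether $\llbracket\mathsf P\rrbracket_{\mathsf{MM}}$ contains an almost fresh graph that (i) is not fresh, or, respectively, (ii) reaches given states.*

The algorithm first runs test (i). A positive answer refutes rf-robustness. A negative answer implies that *all* graphs of $\llbracket\mathsf P\rrbracket_{\mathsf{MM}}$ are fresh, because a smallest non-fresh one would be almost fresh. Test (ii) then decides reachability.

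**Theorem 5.** *Every path-definable model, and in particular each of RA, WRA, $\mathsf{SRA}^{\setminus\mathtt{rmw}}$ and RC20, has a polynomial-space verify-or-refute procedure for state reachability. For these four models, state reachability is PSPACE-hard already on rf-robust programs.*

**Observational rf-robustness.** In an *augmented* program [8], every thread first writes to every register, and may use extra labels $\mathtt{error}(t)$ and $\mathtt{ck}(t,x)$. A read on $x$ is *used* if its thread later executes $\mathtt{ck}(t,x)$ with no load on $x$ in between. The language of each thread is closed under changing the value of an unused read. The program is *observationally rf-robust* if each of its consistent graphs becomes SC-consistent after changing only the values and sources of unused reads.

**Theorem 6.** *For each of RA, WRA and $\mathsf{SRA}^{\setminus\mathtt{rmw}}$, a polynomial-space algorithm either solves $\mathtt{error}$ reachability for a given augmented program, or correctly reports that it is not observationally rf-robust.*

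## 4 Hidden Synchronization and Non-MSO-Definability

In this section we show that, under TSO, PSO and SRA, threads can exchange data without any rf-edge between them. We first set up a small language that treats the three models together.

### 4.1 Process Systems

**Syntax.** A *system* consists of finitely many *processes*. Each is a finite transition system over the following actions:

- $\mathsf{acq}(\ell)$ and $\mathsf{rel}(\ell)$ on *locks*, which alternate for each process and lock, starting with $\mathsf{acq}$;
- $\mathsf{set}(f)$ and $\mathsf{wait}(f)$ on *flags*, where each flag is set at most once, by one process, and awaited only by others;
- $\mathsf{send}_c(a)$ and $\mathsf{recv}_c(a)$ on *channels*, each with one sender and a different receiver.

A *section* on $\ell$ extends from an $\mathsf{acq}(\ell)$ to the next $\mathsf{rel}(\ell)$ of the same process. An acquire that is never released forms no section, and so excludes nobody.

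**Runs.** A *history* consists of the action sequence of a path from the initial state in each process, together with a *matching* from receives to sends. A *run* is an interleaving of a history such that:

- **(R1)** no section on $\ell$ contains an $\mathsf{acq}(\ell)$ of another process;
- **(R2)** every $\mathsf{wait}(f)$ comes after $\mathsf{set}(f)$;
- **(R3)** every $\mathsf{recv}_c(a)$ is matched to an earlier $\mathsf{send}_c(a)$, and the matching is strictly increasing on each channel.

A run is *lossless* if every send is matched. It is *prompt* if no send on a channel lies strictly between a receive on that channel and its match.

**Compilation.** Fix $\mathsf{MM}\in\{\mathsf{TSO},\mathsf{PSO},\mathsf{SRA}\}$. The compiled program has a main thread and a *helper* thread for each process $p$, and a *relay* thread for each channel. Below, $b$ is a parity bit, which each thread keeps for each lock and channel and flips at each use.

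- For $\mathsf{acq}(\ell)$, the main thread writes $(p,b)$ to $\ell$ and then reads $b$ from $\mathit{ack}_{p,\ell}$. The helper repeatedly chooses a lock $\ell$, reads $(p,b)$ from it, and writes $b$ to $\mathit{ack}_{p,\ell}$. These four events form a *handshake*.
- For $\mathsf{rel}(\ell)$, the main thread reads from $\ell$ the value of its last acquire, leaving its bit unchanged. Under SRA, this access is an RMW that writes $\bot$.
- The actions $\mathsf{set}(f)$ and $\mathsf{wait}(f)$ write and read the value $1$ on $f$.
- For $\mathsf{send}_c(a)$, the sender writes $(a,b)$ to $\mathit{in}_c$. The relay repeatedly reads some $(a,b)$ from $\mathit{in}_c$ and writes it to $\mathit{out}_c$. For $\mathsf{recv}_c(a)$, the receiver reads $(a,b)$ from $\mathit{out}_c$.

The handshake and the use of RMWs adapt two graph transformations of [8]. We identify each action with its first event. A graph of the compiled program then has a history, whose matching follows $\mathsf{rf}$ through the relays.

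**Lemma 7.** *Let $\mathsf P$ be the compilation of a system for MM.*

1. *The history of every $G\in\llbracket\mathsf P\rrbracket_{\mathsf{MM}}$ is the history of a run.*
2. *If it is the history of a prompt run, then $G\models\mathsf{SC}$.*
3. *Every lossless run has the history of some $G\in\llbracket\mathsf P\rrbracket_{\mathsf{MM}}$ in which all handshakes are complete.*

### 4.2 Gates

A *gate* over an alphabet $\Sigma$ has an *owner* process, a *client* process, and private locks $v$ and $u_a$ for $a\in\Sigma$. The owner performs $\mathsf{open}$ by acquiring all $u_a$, and $\mathsf{close}$ by releasing them. In between, it makes *offers*. The client performs *takes*:
$$\mathsf{offer}(a)=\mathsf{acq}(v)\,\mathsf{rel}(u_a)\,\mathsf{acq}(u_a)\,\mathsf{rel}(v),\qquad \mathsf{take}(a)=\mathsf{acq}(u_a)\,\mathsf{rel}(u_a)\,\mathsf{acq}(v)\,\mathsf{rel}(v).$$

An offer and a take of the same letter can run *jointly*: the processes alternate, two actions at a time, starting with the owner. This respects (R1). An offer can also run alone, and so can a take that follows all the owner's actions on the gate.

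**Lemma 8.** *Consider a run in which the owner opens a gate, offers $y_1,\dots,y_m$ and closes it. Suppose that the client takes $x_1,\dots,x_n$, and that each take starts after the opening and before the closing. Then there is a strictly increasing $h$ such that $x_i=y_{h(i)}$ and the $i$-th take starts during the $h(i)$-th offer.*

One gate thus compares the lengths of two threads that are joined by only two rf-edges. No finite automaton can do this, which leads to the following theorem.

**Theorem 9.** *For each $\mathsf{MM}\in\{\mathsf{SC},\mathsf{SC}^{\setminus\mathtt{rmw}},\mathsf{TSO},\mathsf{PSO},\mathsf{SRA}\}$, the set of MM-consistent rf-graphs is not MSO-definable, already over fixed domains with four threads.*

## 5 The Limits of Verify-or-Refute

In this section we simulate channel machines. The usual simulations do not suffice, since a procedure may dismiss them as not rf-robust. Ours must be rf-robust whenever the machine does not accept, even though it needs unbounded buffering when the machine does.

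### 5.1 The Construction

**Channel machines.** A *channel machine* $M$ is a finite automaton with transitions labeled $!a$, $?a$ (for $a\in\Gamma$) or $\epsilon$, acting on one initially empty FIFO channel. It *accepts* if it can reach its final state. Acceptance is undecidable, already for $\Gamma=\{0,1\}$ [5]. If messages may be lost and $\Gamma$ is part of the input, acceptance is complete for the hyper-Ackermannian class $\mathbf F_{\omega^\omega}$, and in particular is not primitive recursive [7, 15].

Let $\Sigma=\Gamma\cup\{\#\}$, and let
$$L_M=L(M)\cdot{!\#}\cdot\{?a:a\in\Gamma\}^*\cdot{?\#}.$$
A word is *lossy-valid* if a strictly increasing map sends its $?$-positions to earlier $!$-positions with the same letter. It is *valid* if this map can be chosen onto. Then $M$ accepts iff $L_M$ contains a valid word, and $M$ accepts with losses iff $L_M$ contains a lossy-valid word.

**The processes.** We use four processes $A,B,C,D$, a lock $z$, and flags $o_p,c_p$ for each process $p$. A one-letter channel $\alpha$ leads from $D$ to $B$, and a channel $\beta$ over $\Sigma$ leads from $B$ to $A$.

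The gate $pq$ has owner $p$ and client $q$. There are gates $CA,AC,CB,BC$ over $\Sigma$, and a one-letter gate $DA$. For $p\in\{A,B\}$, let
$$\mathsf{call}_p(a)=\mathsf{offer}_{Cp}(a)\,\mathsf{take}_{pC}(a),\qquad \mathsf{echo}_p(a)=\mathsf{take}_{Cp}(a)\,\mathsf{offer}_{pC}(a).$$
Processes $A$ and $C$ guess words $x_A,x_C\in\Gamma^*\#$ letter by letter, and $B$ likewise guesses a word $\tau\in L_M$.

```
D:  open_DA; set(o_D); wait(o_A); wait(o_B);
    repeat any number of times { send_α; offer_DA };
    acq(z); rel(z); close_DA; set(c_D)

B:  wait(o_C); open_BC; set(o_B);
    for each symbol of τ { if !a: recv_α; send_β(a)
                           if ?a: echo_B(a) };
    wait(c_C); close_BC; set(c_B)

A:  wait(o_C); wait(o_D); open_AC; set(o_A); take_DA;
    for each letter a of x_A { recv_β(a); echo_A(a); take_DA };
    wait(c_C); close_AC; set(c_A)

C:  open_CA; open_CB; set(o_C); acq(z);
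    for each letter a of x_C { call_A(a); call_B(a) };
    close_CA; close_CB; set(c_C);
    wait(c_A); wait(c_B); [wait(c_D);] rel(z)
```

The system $\mathcal S_M$ omits the bracketed action, and $\mathcal S'_M$ includes it. We call the last action of $C$ the *commit*.

In a run, let $n_D$ count the sends on $\alpha$, and let $n_A$ count the receives on $\beta$. Then $n_A\le n_D$. A run is *critical* if it contains both the commit and $\mathsf{close}_{DA}$, and $n_A=n_D$.

**Intuition.** Process $B$ simulates $M$, and $\beta$ holds the contents of its channel. Process $C$ carries each received letter from $A$ back to $B$ through the gates. Without the commit, we can pretend that $C$ did this work alone, before the others started. This frees $A$ from $B$, and every message can be delivered at once, as SC requires.

With the commit, the two sections on $z$ must be ordered. If that of $D$ comes first, then $C$ really ran alongside $A$ and $B$, and the simulation is faithful. If that of $C$ comes first, then $n_A+1$ takes must fit into $n_D$ offers. This is possible exactly when a message was lost, so losses restore SC-consistency.

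**Lemma 10.** *If $L_M$ contains a valid word, then $\mathcal S_M$ and $\mathcal S'_M$ have lossless runs in which all processes finish.*

**Lemma 11.** *Consider a run of either system that contains the commit and $\mathsf{close}_{DA}$.*

1. *If the section of $D$ on $z$ precedes that of $C$, then $\tau$ is lossy-valid. If also $n_A=n_D$, then $\tau$ is valid.*
2. *Otherwise, $n_A<n_D$.*

**Lemma 12.** *Every non-critical run of $\mathcal S_M$, and every run of $\mathcal S'_M$ without the commit, has the same history as a prompt run.*

### 5.2 Algorithmic Implications

If $M$ does not accept, then $\mathcal S_M$ has no critical run, so its compilation is rf-robust. A verify-or-refute procedure is then forced to solve reachability. The same reasoning applies to $\mathcal S'_M$ and acceptance with losses.

**Theorem 13.** *Let $\mathsf{MM}\in\{\mathsf{TSO},\mathsf{PSO},\mathsf{SRA}\}$.*

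1. *There is no verify-or-refute procedure for MSO reachability under MM, even for fixed domains and a fixed first-order sentence.*
2. *Every verify-or-refute procedure for state reachability under MM decides an $\mathbf F_{\omega^\omega}$-hard problem, after an exponential-time reduction. Hence none runs in primitive recursive time.*

*Both statements hold for programs with ten threads.*

**The case of Relaxed.** The last model is essentially settled by [9, Section 7], which proves reachability undecidable and reduces it to robustness through causality cycles. We record the consequence to complete the table.

**Proposition 14.** *Relaxed has no verify-or-refute procedure for state reachability or for MSO reachability.*

## 6 Related Work

**Robustness.** The closest work is [8]. Theorems 5 and 6 sharpen its two verify-or-refute theorems, and Theorem 9 removes the hypothesis from its non-definability theorem.

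The metatheorem of [9] searches for a minimal violation among graphs of bounded pathwidth, with polynomial-space automata for path conditions. Lemma 4 is a version of that technique, which we prove for completeness. The metatheorem does not yield Theorem 5, since a violation of execution-graph robustness need not refute rf-robustness. Indeed, it covers TSO, PSO and SRA, where Theorem 13 applies.

Lemma 2 is modeled on the acyclicity criterion for existentially bounded message sequence charts [13]. Lemma 3 builds on the inferred modification orders of [8, 16].

**Lower bounds.** Simulating lossy channels by weak memory is due to [3] for TSO and to [11] for SRA. Simulating rendezvous by non-nested locks is due to [10], and our gates are a variant of that idea. Undecidability of checking SC for finite-state protocols, where $\mathsf{rf}$ is not given, goes back to [2]. The new element in Section 5 is that every execution remains SC-consistent unless the simulated machine accepts.

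## 7 Conclusion

We have classified verify-or-refute procedures for all weak models of [8]. For state reachability, they cost no more than SC verification under RA, WRA, RMW-free SRA and RC20. Under TSO, PSO and SRA, the modification order can carry a computation that is invisible in $\mathsf{rf}$. This rules out MSO axioms, procedures for MSO reachability, and primitive recursive procedures for state reachability. We have not minimized the number of threads in these lower bounds.

## A Proofs of Sections 2 and 3

**Proof of Lemma 1.** Property (P1) is immediate except for TSO and PSO. There, the Relaxed axiom puts same-thread rf-edges inside $\mathsf{po}$. An hb-cycle would thus alternate external rf-edges with po-edges that start at reads. The latter belong to $\mathsf{pppo}$, a contradiction.

For (P2), suppose that $r$ reads from $w$. Under WRA this violates weak read coherence, and under SC the store $w'$ lies between $w$ and $r$. In the other models $(w,w')\in\mathsf{mo}$, so read coherence or the Relaxed axiom fails. ∎

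**Proof of Lemma 2.** Take a linearization without stale edges. A violation of the first condition would be a stale edge. If $r$ reads from a store $w$ of another thread and $(w,w')\in\mathsf{nx}$, then $w'\ne r$, so $w'$ must follow $r$. The linearization thus contains the relation in the second condition.

Conversely, linearize that relation. No external rf-edge is stale, by construction. No same-thread rf-edge is stale, by the first condition. ∎

**Proof of Lemma 3.** The axioms of WRA already have the required form.

*The case of $\mathsf{SRA}^{\setminus\mathtt{rmw}}$.* We use $\mathsf{irr}([\mathsf{RMW}])$, weak read coherence and $\mathsf{acy}(\mathsf{hb}\cup J)$, where
$$J=\textstyle\bigcup_x\mathsf{ext}([\mathsf W_x];\mathsf{hb};\mathsf{rf}^{-1};[\mathsf W_x]).$$
In a consistent graph, coherence gives $J\subseteq\mathsf{mo}$ and weak read coherence, so the conditions hold.

Conversely, take $\mathsf{mo}$ from a linearization of $\mathsf{hb}\cup J$. Only read coherence needs checking. Suppose that $(w,w')\in\mathsf{mo}$, $(w',r)\in\mathsf{hb}$ and $(w,r)\in\mathsf{rf}$. If $w,w'$ are in different threads, then $(w',w)\in J$, contrary to the choice of $\mathsf{mo}$. Otherwise $(w,w')\in\mathsf{po}$, contrary to weak read coherence.

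*The cases of RA and RC20.* In both models, $H$ is a path expression with $\mathsf{po}\subseteq H\subseteq\mathsf{hb}$. Let
$$K_x=[\mathsf W_x];\mathsf{rf}^*;H;(\mathsf{rf}^{-1})^*;[\mathsf W_x].$$
We use the following conditions, for all $x$:

- (a) $\mathsf{irr}(\mathsf{rf}^+;[\mathsf{RMW}];\mathsf{rf}^?;H;\mathsf{rf}^{-1})$;
- (b) $\mathsf{irr}(K_x;\mathsf{po})$;
- (c) $\mathsf{acy}(([\mathsf W_x];\mathsf{po};[\mathsf W_x])\cup\mathsf{ext}(K_x))$.

Under $\mathsf{irr}(\mathsf{hb})$ and weak atomicity, the stores split into *chains*. A chain is a write, its *head*, followed by a maximal rf-path of RMWs.

Suppose that $\mathsf{mo}$ witnesses consistency. By write coherence and atomicity, every RMW is the immediate mo-successor of its source. Hence weak atomicity holds, chains are mo-intervals, and read coherence gives (a).

Next, let $(h,h')\in K_x$ with $h\ne h'$. There are stores $s$ and $s'$ in the chains of $h$ and $h'$ with $(s,s')\in\mathsf{rf}^?;H;(\mathsf{rf}^{-1})^?$. Coherence excludes $(s',s)\in\mathsf{mo}$, so $(h,h')\in\mathsf{mo}$. Since $\mathsf{mo}$ also contains $[\mathsf W_x];\mathsf{po};[\mathsf W_x]$, conditions (b) and (c) follow.

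Conversely, order the heads on each register by a linearization of the relation in (c), and replace each head by its chain. This defines an $\mathsf{mo}$ that satisfies atomicity. A coherence violation is a pair $(s',s)\in\mathsf{mo}$ with
$$(s,s')\in\mathsf{rf}^?;H^?\qquad\text{or}\qquad(s,s')\in\mathsf{rf}^?;H;\mathsf{rf}^{-1}.$$

If $s,s'$ share a chain, then $(s',s)\in\mathsf{rf}^+;[\mathsf{RMW}]$. The first alternative gives an hb-cycle, and the second contradicts (a).

Otherwise the $H$-step is present in either alternative. The heads $h$ of $s$ and $h'$ of $s'$ then satisfy $(h,h')\in K_x$ and $(h',h)\in\mathsf{mo}$. If they are in different threads, this contradicts the choice of $\mathsf{mo}$. If they are in the same thread, then $(h',h)\in\mathsf{po}$, contradicting (b).

All these expressions have polynomial size. ∎

**Proof of Lemma 4.** By Savitch's theorem, a nondeterministic algorithm suffices.

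*Generating the graph.* We guess the events in an order that witnesses almost freshness, while simulating the threads of $\mathsf P$. We mark the endpoints of the exceptional rf-edge, if there is one, and add that edge once both have appeared. For every other load we guess a thread, and the source is the latest store of that thread on the load's register. We may stop whenever no marked endpoint is waiting for the other.

Call an event *active* if it is marked, the latest event of its thread, or the latest store of its thread on some register. At most $|\mathsf{Tid}|(|\mathsf{Reg}|+1)+2$ events are active. Each new edge joins the new event to an active one, and inactive events stay inactive.

We keep the labels of active events, to check that rf-edges are well-formed. For weak atomicity, we keep one bit per active store, recording whether an RMW reads from it.

*Checking path conditions.* By Lemma 2 and path-definability, it remains to evaluate conditions $\mathsf{irr}(\rho)$ deterministically during this process. Convert $\rho$ into a finite automaton with initial state $q_0$ and final state $q_f$. Its product with the current graph has nodes $(e,q)$. Relation symbols move along the corresponding edges of the graph, while tests and $\epsilon$-transitions stay at the same event. Thus $\mathsf{irr}(\rho)$ fails iff $(e,q_0)\to^*(e,q_f)$ for some $e$.

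Call a node active if its event is. We maintain two relations on active nodes:
$$\mathit{Reach}=\{(c,d):c\to^*d\},\qquad \mathit{Loop}=\{(c,d):\exists e.\ (e,q_0)\to^*c\ \text{ and }\ d\to^*(e,q_f)\}.$$

When an event $e$ arrives, we first activate it without deactivating any other event. All new product edges then join active nodes. The new $\mathit{Reach}$ is therefore the reflexive-transitive closure of the old one together with the new edges.

The new $\mathit{Loop}$ consists of the pairs $(c,d)$ with $(c_0,c),(d,d_0)\in\mathit{Reach}$, where $(c_0,d_0)$ is in the old $\mathit{Loop}$ or equals $((e,q_0),(e,q_f))$. To see this when the witnessing event is old, cut the first path at its first active node and the second path at its last active node. The two outer pieces use only old edges.

A new violation passes through an active node $c$, and so appears as $(c,c)\in\mathit{Loop}$. Conversely, every such pair is a violation. We record whether one occurs, and then restrict both relations to the nodes that remain active. This uses polynomial space. ∎

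**Proof of Theorem 5.** *Upper bound.* If test (i) of Lemma 4 succeeds, then $\llbracket\mathsf P\rrbracket_{\mathsf{MM}}$ contains a graph that is not fresh, hence not SC-consistent. We answer "not rf-robust".

Suppose that the test fails. If $\llbracket\mathsf P\rrbracket_{\mathsf{MM}}$ contained a non-fresh graph, we could choose one, $G$, with the fewest events, and delete an hb-maximal event $e$. The result is a graph of $\mathsf P$, and it is consistent by path-definability. So it is fresh. Appending $e$ to a witnessing linearization shows that $G$ is fresh once the rf-edge into $e$, if any, is deleted. Test (i) would then have succeeded.

Hence all graphs of $\llbracket\mathsf P\rrbracket_{\mathsf{MM}}$ are fresh, and test (ii) decides reachability.

*Lower bound.* Take a deterministic linear-bounded Turing machine whose head moves at every step, together with an input. We may assume that it accepts on the first cell. Create one thread per cell, which keeps the contents of that cell in its state. Join neighboring threads by an alternating link in each direction, each on its own register.

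A thread repeatedly reads a control state from a neighbor, applies the transition, and writes the next control state to the appropriate neighbor. The first thread starts by applying the initial transition.

Consider a linearization of $\mathsf{hb}$ in a consistent graph. Every write is read at most once, and every write except the initial one directly follows a read in its thread. Every prefix with $r$ reads and $w$ writes therefore has $r\le w\le r+1$. So writes and reads alternate, and each read takes the only unread write, which directly precedes it.

Thus every consistent graph is SC-consistent and follows the computation of the machine. Conversely, every finite prefix of the computation gives an SC-consistent graph. The program is therefore rf-robust, and its first thread reaches an accepting state iff the machine accepts. ∎

**Proof of Theorem 6.** As in [8], a *reduced graph* is defined like an rf-graph, except that unused reads have no source. Let $\mathcal R$ be the set of reduced graphs of the program that satisfy the conditions of Lemma 3. Deleting the edges into unused reads maps every consistent graph into $\mathcal R$.

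Conversely, every $G\in\mathcal R$ extends to a consistent graph of the program, up to the values of unused reads. The proof of Lemma 3 does not need plain reads to have sources, so $G$ satisfies the original axioms for some $\mathsf{mo}$.

For each unused read $r$ on $x$, consider the stores on $x$ that happen before $r$. One exists, because threads start by writing every register. Let $r$ read from the mo-greatest of them, or from an hb-maximal one under WRA. This leaves $\mathsf{hb}$ unchanged and satisfies (weak) read coherence at $r$, so all axioms still hold. The program permits the new value, because $r$ is unused.

It follows that $\mathtt{error}$ is reachable iff it occurs in a graph of $\mathcal R$. Moreover, a non-fresh $G\in\mathcal R$ refutes observational rf-robustness, since no choice of sources for its unused reads makes it fresh.

Lemma 4 applies to $\mathcal R$ as well: we guess which reads are used, and verify the guesses with constant memory per thread and register.

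Finally, let $G\in\mathcal R$ be a smallest non-fresh graph. Delete an hb-maximal event $e$. If $e$ is a check, at most one read becomes unused, and we also delete its rf-edge. The result lies in $\mathcal R$, so it is fresh. At most one rf-edge was deleted in total, so $G$ is almost fresh. The algorithm of Theorem 5 therefore works on $\mathcal R$. ∎

## B Proofs of Section 4

**Proof of Lemma 7.** We first determine $\mathsf{rf}$ in a consistent graph $G$.

- *Releases.* The value read by a release is written only by its own thread. By (P1) and (P2), its source is the corresponding acquire.
- *Channels.* Both halves of a channel are alternating links. The matching is thus strictly increasing and preserves letters.
- *Handshakes.* For fixed $p$ and $\ell$, both directions are alternating links. So the $k$-th helper read has source number $j\ge k$, and the $k$-th acknowledgment read has source number $j'\ge k$. If $j>k$, then the $k$-th helper read happens before the $k$-th acknowledgment read, which precedes the $j$-th acquire. This is an hb-cycle, so $j=k$ for all $k$. If $j'>k$, then the $k$-th acknowledgment read precedes the $j'$-th acquire, which happens before the $j'$-th acknowledgment. This is again a cycle.

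Handshakes therefore pair up as intended. By (P1), a helper serves them in the order in which its main thread issues them.

*Part 1.* Fix a witnessing $\mathsf{mo}$. Let $R$ consist of the order of actions in each process, together with the following *cross edges*:

- from each $\mathsf{set}$ to its waits, and from each matched send to its receive;
- for acquires $a,a'$ of one lock by different processes with $(a,a')\in\mathsf{mo}$, from $a$ to $a'$, and from the release of $a$, if present, to $a'$.

Every linearization of $R$ is a run, so it suffices to show that $R$ is acyclic.

Under SRA, a release is the immediate mo-successor of its acquire. Thus $R\subseteq(\mathsf{hb}\cup\mathsf{mo})^+$, which is acyclic.

Under TSO and PSO, the relation $O=(\mathsf{pppo}\cup\mathsf{ext}(\mathsf{rf}\cup\mathsf{mo}\cup\mathsf{fr}))^+$ is irreflexive. It contains every cross edge: edges from releases are fr-edges, and edges from sends pass through a read and then a write of the relay. A cross edge ends at a read or at an acquire. Either is $O$-before all later actions of its process, a read by $\mathsf{pppo}$ and an acquire by its handshake. A cycle in $R$ would therefore give a cycle in $O$.

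*Part 2.* *Expand* the prompt run as follows. After each acquire, insert those remaining events of its handshake that occur in $G$. After each send, insert the relay's read of it and the ensuing write, where present. This lists all events of $G$ and respects $\mathsf{po}$.

We check that every load reads from the latest store on its register. Handshake reads and relay reads directly follow their sources. Flags are written once. By promptness, no write to $\mathit{out}_c$ separates a receive from its source.

Finally, a section contains no foreign acquire of its lock, by (R1). It contains no foreign release either, since its own acquire would then lie inside the foreign section. So releases also read from the latest store, and $G\models\mathsf{SC}$.

*Part 3.* Expand the lossless run with complete handshakes and relay steps, and give each load its intended source. The parity bits agree, because nothing is lost. Let $\sigma$ be the resulting order, and take $\mathsf{mo}$ from $\sigma$. As in Part 2, every load other than a receive reads from the latest store.

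For SRA, the order $\sigma$ contains $\mathsf{hb}\cup\mathsf{mo}$, so only read coherence at receives remains. Consider the $k$-th receive on $c$. An hb-path from the $j$-th write to $\mathit{out}_c$, with $j>k$, can leave the relay only through a receive numbered at least $j$. That receive follows the $k$-th one in $\sigma$. So the path cannot reach the $k$-th receive, as required.

For TSO, move each relay write to just before the receive that reads it. This preserves $\mathsf{mo}$, and now every read sees the latest write. The new order thus contains $\mathsf{rf}\cup\mathsf{mo}\cup\mathsf{fr}$. The only po-pairs it inverts consist of a relay write and a later relay read, on different registers. Hence it also contains $\mathsf{ppo}$ and each $\mathsf{po}_x$. The graph is TSO-consistent, and so PSO-consistent. ∎

**Proof of Lemma 8.** Between the opening and the closing, the owner is inside a section on $u_a$, except between the two middle actions of an $\mathsf{offer}(a)$. By (R1), every $\mathsf{take}(a)$ starts in such a gap. If two takes started during the same offer, then the $\mathsf{acq}(v)$ of the first would lie inside the owner's section on $v$, violating (R1). ∎

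**Proof of Theorem 9.** Consider a one-letter gate with the following owner and client:
$$\mathsf{open};\ \mathsf{set}(f);\ \mathsf{offer}^*;\ \mathsf{wait}(f');\ \mathsf{close}\qquad\text{and}\qquad \mathsf{wait}(f);\ \mathsf{take}^*;\ \mathsf{set}(f').$$
Compile this system for MM, using the TSO compilation in the two SC cases. Let $G_{m,n}$ be the graph in which both processes finish, with $2m$ offers, $2n$ takes and the intended sources.

If $G_{m,n}\models\mathsf{MM}$, then $n\le m$, by Lemmas 7(1) and 8. If $n\le m$, then running each take jointly with an offer gives a run. It uses no channel, so $G_{m,n}\models\mathsf{SC}$ by parts 3 and 2 of Lemma 7. Hence $G_{m,n}\models\mathsf{MM}$ iff $n\le m$.

List the labels of the owner's actions, each with its handshake, and then those of the client. Parity bits have period two, so this word has the form $p\,x^m\,q\,y^n\,r$ for fixed words $p,x,q,y,r$.

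The graph $G_{m,n}$ is first-order definable in this word, uniformly in $m$ and $n$. Indeed, $\mathsf{sb}$ leads to the next position of the same thread, a wait reads from the only write to its flag, and every other load reads from the nearest earlier store on its register.

MSO-definable word languages are regular [6]. An MSO definition of MM would thus give a deterministic finite automaton that accepts $p\,x^m\,q\,y^n\,r$ iff $n\le m$. For some $m<m'$, it reaches the same state on $p\,x^m$ and on $p\,x^{m'}$. Appending $q\,y^{m'}r$ gives a contradiction. ∎

## C Proofs of Section 5

**Proof of Lemma 10.** Let $\tau$ be valid, and let $x_A=x_C$ be its sequence of sent letters, of length $n$.

Run $C$, $D$, $A$ and $B$, in this order, each through its action $\mathsf{set}(o_p)$. Then run $D$ to its end, with $n$ iterations. The gate $DA$ is now closed, so its takes can run alone. Let $C$ acquire $z$, and let $A$ perform its first take.

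Next, $B$ executes $\tau$, receiving the messages of $\alpha$ in order. When it arrives at its $i$-th symbol of the form $?a$, it has already sent the $i$-th message on $\beta$, and that message is $a$. At this point:

1. $A$ receives the message;
2. $\mathsf{call}_A(a)$ runs jointly with $\mathsf{echo}_A(a)$;
3. $A$ performs $\mathsf{take}_{DA}$;
4. $\mathsf{call}_B(a)$ runs jointly with $\mathsf{echo}_B(a)$.

Finally, $C$ closes its gates and sets $c_C$, after which $A$, $B$ and $C$ finish. This is a lossless run of either system. ∎

**Proof of Lemma 11.** The commit implies that $A$, $B$ and $C$ have finished. By (R1), the two sections on $z$ are disjoint.

*Part 1.* Let $x_B\in\Gamma^*\#$ be the sequence of letters at the $?$-positions of $\tau$, and let $p\in\{A,B\}$.

Process $D$ waits for $o_p$ before its section on $z$, and $C$ takes only after acquiring $z$. So the gate $pC$ is opened before all takes of $C$. The flag $c_C$ ensures that it is closed after them. By Lemma 8, $x_C$ is a subsequence of $x_p$. Moreover, the $\mathsf{take}_{pC}(\#)$ of $C$ starts during the only $\mathsf{offer}_{pC}(\#)$ of $p$.

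All takes of $p$ on the gate $Cp$ precede that offer, and therefore precede $\mathsf{close}_{Cp}$. They follow $\mathsf{open}_{Cp}$, by the flag $o_C$. Lemma 8 now shows that $x_p$ is a subsequence of $x_C$. Hence $x_A=x_C=x_B$, and the $i$-th take on $Cp$ starts during the $i$-th offer on $Cp$.

The $i$-th receive on $\beta$ precedes the $i$-th take on $CA$. That take starts during the $i$-th offer on $CA$, which ends before the $i$-th offer on $CB$ begins. The $i$-th echo of $B$ starts during the latter offer. So the send matched to the $i$-th receive on $\beta$ precedes the $i$-th echo of $B$, and carries the same letter.

The matching on $\beta$ therefore witnesses that $\tau$ is lossy-valid. Process $B$ sends at most $n_D$ messages, so this matching is onto if $n_A=n_D$.

*Part 2.* Here the commit precedes $\mathsf{close}_{DA}$. By the flags $o_D$ and $c_A$, all $n_A+1$ takes on $DA$ lie between its opening and its closing. There are $n_D$ offers, so Lemma 8 gives $n_A+1\le n_D$. ∎

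**Proof of Lemma 12.** We reorder the given history. Throughout, actions that do not occur in it are skipped.

*Assigning rounds.* The $i$-th receive on $\beta$ is matched to a send of $B$, which directly follows a receive on $\alpha$. Let $j_i$ be the number of the send on $\alpha$ matched to the latter receive. With $j_0=0$, we have $j_0<j_1<\dots<j_{n_A}\le n_D$.

Number the takes of $A$ on $DA$ from $0$, so that take $i\geq 1$ follows the $i$-th receive and its echo. For $0\le i\le n_A$, let
$$s(i)=\max(i+1,\ j_i).$$
The function $s$ is strictly increasing, and $j_i\le s(i)\le j_{i+1}$ for $i<n_A$. Moreover, $s(n_A)\le n_D$ unless $n_A=n_D$.

Assign the $i$-th receive of $A$ and its echo to round $j_i$. Assign take $i$ to round $s(i)$, if $s(i)\le n_D$. These assignments respect the order of $A$, and each round gets at most one take on $DA$. Only take $n_A$ can be left over, and only if $n_A=n_D$.

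*The new order.* There are four phases.

1. Run $C$ through $\mathsf{set}(c_C)$.
2. Run $D$, $A$ and $B$, in this order, each through $\mathsf{set}(o_p)$. Then run the two waits of $D$.
3. For $j=1,\dots,n_D$, run round $j$:
   - $D$ performs its $j$-th send.
   - If that send is matched, $B$ advances through the matching receive and the ensuing send.
   - $A$ performs its actions assigned to this round, in order. The $j$-th offer of $D$ runs jointly with the take on $DA$ among them. If there is none, the offer runs alone at the end of the round.
4. Run the remaining actions, one process at a time. If the commit is absent, use the order $D,B,A,C$. Otherwise use the order $B,A,C,D$.

*Channels and flags.* Every receive follows its match within the same round, and a round has at most one send per channel. This gives (R3) and promptness.

Every flag that is awaited in the history is also set in it, and the phases place the $\mathsf{set}$ first. For $\mathsf{wait}(c_D)$, which occurs only in $\mathcal S'_M$, this uses the assumption that the commit is absent. So (R2) holds.

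*Locks.* We check (R1) for each group of locks.

- On the four gates involving $C$, all actions of $C$ lie in Phase 1, and all other actions come later.
- On $z$, the section of $D$ consists of two adjacent actions. Process $C$ has a section only if the commit is present, and then $D$ acquires $z$ after it.
- On $DA$, every take in Phase 3 runs jointly with an offer. This respects (R1) even if a process stops early, since dropping a suffix of a process creates no section. A leftover take follows all actions of $D$ on the gate. If the commit is absent, this holds by the order of Phase 4. If it is present, then $n_A=n_D$ and the run is not critical, so $\mathsf{close}_{DA}$ is absent.

The new order is therefore a prompt run. ∎

**Proof of Theorem 13.** *Part 1.* Let $\Gamma=\{0,1\}$, and let $\mathsf P$ be the compilation of $\mathcal S_M$. It has four main threads, four helpers and two relays, and its domains do not depend on $M$. Let $\varphi$ be the first-order sentence stating that:

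- the main thread of $C$ has a load on $z$;
- there is a write to $c_D$;
- every write to a channel register is read;
- every relay read has an sb-successor.

If a consistent graph satisfies $\varphi$, then its history contains the commit and $\mathsf{close}_{DA}$, and every send is matched. Since $B$ has finished, $n_A=n_D$. So any run with this history is critical.

If $M$ accepts, then Lemmas 10 and 7(3) give a graph in $\llbracket\mathsf P\rrbracket_{\mathsf{MM}}$ that satisfies $\varphi$. The answer "unreachable" is then false.

If $M$ does not accept, then no run is critical, by Lemma 11. By Lemma 7(1), no consistent graph satisfies $\varphi$. By Lemmas 12 and 7(2), every consistent graph is SC-consistent, so $\mathsf P$ is rf-robust. The only true answer is then "unreachable".

A verify-or-refute procedure would thus decide whether $M$ accepts, which is impossible.

*Part 2.* Given $M$ over any alphabet, add an $\epsilon$-transition parallel to each $!$-transition. This preserves acceptance with losses. It also lets us turn a lossy-valid word of $L_M$ into a valid one, by omitting the unmatched sends.

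Let $\mathsf P$ be the compilation of $\mathcal S'_M$, and let the target be the state of $C$ after the commit. Threads store one parity bit per lock, so $\mathsf P$ is computable in exponential time.

If $M$ accepts with losses, then the target is reachable, by Lemmas 10 and 7(3).

Suppose that it does not. In a run containing the commit, the flag $c_D$ forces $D$ to finish before the commit. The section of $D$ on $z$ then precedes that of $C$, and Lemma 11(1) yields a lossy-valid word, a contradiction. So no run contains the commit. By Lemmas 7 and 12, the target is unreachable and $\mathsf P$ is rf-robust.

Hence every verify-or-refute procedure answers "unreachable" exactly when $M$ does not accept with losses. ∎

**Proof of Proposition 14.** State reachability under Relaxed is undecidable for two-thread programs [9, Theorem 7.1]. Given such a program with target $\langle s_1,s_2\rangle$, add registers $f_1$ and $f_2$. Thread $i$ now starts by reading $f_{3-i}$. From $s_i$, it may write $f_i$ and enter a new final state.

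Every load needs a source, so every nonempty graph contains both new writes. The new accesses do not affect per-register consistency. If the old target is reachable, then so is the new one. Otherwise the only consistent graph is empty, so the program is rf-robust and the new target is unreachable.

A procedure for state reachability would thus decide the original problem. So would a procedure for MSO reachability, applied to the sentence stating that some event exists. ∎
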